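\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\title{Bratteli diagrams, closed transversals and the classification of foliation $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\per}{\operatorname{per}}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}

\begin{document}
\begin{abstract}
Putnam and Trevi\~no related the $K$-theory of the horizontal foliation on the translation surface of a bi-infinite ordered Bratteli diagram to that of the AF-algebra of the diagram, assuming finite rank and a condition on extremal paths. We remove both assumptions, compute the order on $K_0$, and determine the foliation algebra up to isomorphism. More generally, the foliation algebra of a connected translation surface has real rank zero if and only if there is a dense leaf, and it is then an inductive limit of circle algebras. For non-compact surfaces with a dense leaf, a complete invariant is the first homology group, ordered by closed transversals. Minimal foliations on surfaces of infinite type give exactly the simple dimension groups which are free of infinite rank, and each of these comes from a Bratteli diagram.
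\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Straight-line flows on translation surfaces of infinite type show many phenomena which are impossible on compact surfaces; an account can be found in \cite{DHV}. One general way to produce such surfaces is due to Lindsey and Trevi\~no \cite{LT}. The input is a Bratteli diagram $\B$ with levels indexed by the integers, two orders on its edges and a state. The output is a surface $S_\B$ of finite area whose horizontal foliation is modelled on tail equivalence.

Two $C^*$-algebras are then in view: the AF-algebra $A_\B$ of tail equivalence, and the algebra of the foliation, which we write as $C^*(S_\B)$. Putnam and Trevi\~no \cite{PT} constructed an embedding $j$ of the second into the first and described its effect on $K$-theory by exact sequences \cite[Theorems 10.4, 10.7 and 10.9]{PT}. They assume that $\B$ is strongly simple, that it has finite rank, and that no extremal path has a successor or predecessor. They find the order on $K_0$ for an intermediate algebra under further hypotheses, and for the foliation algebra of almost every surface of finite genus. Finite rank is a real restriction: we will see that it excludes every minimal foliation on a surface of infinite type.

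Here we keep only strong simplicity. For every such diagram, Theorem \ref{K:main} gives an exact sequence
\[
0\to H_1(\Lambda_\B)\to K_0(C^*(S_\B))\xrightarrow{\,j_*\,}K_0(A_\B)\to\widetilde H_0(\Lambda_\B)\to0,
\]
where $\Lambda_\B$ is a graph read from the diagram. It also gives the order: a non-zero class is positive precisely when its image under $j_*$ is positive and non-zero, and its intersection number with every horizontal saddle connection is non-negative.

These data turn out to determine the algebra, for a reason which has nothing to do with diagrams. For any connected translation surface $S$, the algebra $C^*(S)$ has real rank zero if and only if some leaf is dense, and in that case it is an A$\T$-algebra, that is, an inductive limit of finite direct sums of matrix algebras over $C(\T)$ (Theorem \ref{C:AT}). When $S$ is not compact, it is then classified by $H_1(S)$, ordered by closed transversals (Theorem \ref{C:class}). Finally, we find all the algebras that arise from minimal foliations on surfaces of infinite type. They are the simple, stable A$\T$-algebras of real rank zero with $K_1=\Z$ and $K_0$ free of infinite rank, and every one of them comes from a diagram (Theorem \ref{R:main}). We do not determine the range of the invariant for non-minimal foliations or for surfaces of finite type.

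The circles have a simple origin. Take a vertical arc, and a piece of leaf joining a point near its top to a point near its bottom. Together they form a closed transversal, and hence define a projection; this is Rieffel's construction \cite{Ri}, as interpreted by Connes \cite{Co}. The projection is a unit for the functions supported in the middle of the arc, and with them it generates a copy of $C(\T)$. When there is a dense leaf, all the transverse variation of finitely many elements of $C^*(S)$ can be pushed into one thin strip along that leaf. One such circle then accounts for the strip, and what remains is an AF-algebra.

Several special cases and ingredients are known. The abstract $K$-groups of $C^*(S)$ follow from Connes' Thom isomorphism, as noted in \cite{PT}. For minimal flows in finite genus, the order on $K_0$ was found by Putnam \cite{Pu92} and Eckl \cite{Ec}. Descriptions of foliation algebras by strips and separatrices go back to Wang's work on the plane \cite{Wa}. The A$\T$ property is due to Elliott and Evans \cite{EE} for the irrational flow on the torus, and to Putnam \cite{Pu90} for minimal Cantor systems; the use of a path of unitaries to close up a tower is borrowed from the latter. For minimal foliations, the bound on nuclear dimension of Hirshberg and Wu \cite{HW} gives access to the general classification of simple algebras. That theory does not apply when there are saddle connections, as in Chamanara's surface. Indeed, a non-simple real rank zero limit of one-dimensional subhomogeneous algebras need not be A$\T$, even if $K_1$ is torsion free \cite[Corollary 3.5]{AEGL}.

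In section \ref{band}, we exhaust a translation surface by open sets made from finitely many rectangles and compute the ordered $K$-theory. The approximation by circle algebras and the classification are in section \ref{Cstar}. Section \ref{surface} extends the construction of $S_\B$ to all strongly simple diagrams, and section \ref{K} compares its $K$-theory with that of the AF-algebra. In section \ref{range}, we build a diagram with a prescribed invariant. We close with Chamanara's surface in section \ref{Cha}.

\medskip
\textbf{A reader's guide:} Sections \ref{band} and \ref{Cstar} make no use of Bratteli diagrams. A reader whose interest is in dynamics can omit section \ref{Cstar} and read $K_0$ as $H_1$ throughout.

\section{Banded surfaces}
\label{band}

Our first task is to compute the ordered $K$-theory of a horizontal foliation in geometric terms.

A \emph{translation surface} $S$ is a second countable Hausdorff space with an atlas whose transition maps are locally translations of $\R^2$. Singularities are not points of $S$. Leaves are always horizontal, rectangles have horizontal and vertical sides, and homology has integer coefficients. We write $\F_S$ for the holonomy groupoid, which is the relation of lying on the same leaf, with length as its Haar system. Its reduced $C^*$-algebra is $C^*(S)$, and $\rho_\lambda$ is the regular representation on $L^2(\lambda)$ for a leaf $\lambda$. The compact operators are denoted by $\K$.

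We call $S$ \emph{admissible} if no component is compact and no leaf is a circle. An open subset $U$ is then admissible too, $\F_U$ is open in $\F_S$, and $C^*(U)\subseteq C^*(S)$ by \cite[Theorem 8.1]{PT}. If open sets $U_n$ increase to $S$, the union of the $C^*(U_n)$ is dense in $C^*(S)$.

A \emph{closed transversal} is a loop which is everywhere transverse to the leaves and crosses them upwards. We order $H_1(S)$ by the cone of finite sums of classes of closed transversals. A leaf $\lambda$ of finite length is properly embedded, so every $c\in H_1(S)$ has an intersection number $c\cdot\lambda$, upward crossings being counted positively.

\begin{defn}
A translation surface $U$ is \emph{banded} if it is partitioned into finitely many open rectangles $R_v=(0,w_v)\times(0,h_v)$ and countably many bounded open horizontal intervals, called \emph{segments}, such that
\begin{enumerate}
\item the leaves of $U$ are the segments and the horizontal lines of the rectangles,
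\item near each of its points, the union of the segments is a single horizontal line.
\end{enumerate}
\end{defn}

The points just below a segment lie in one rectangle, as do those just above it. So each segment is glued to an interval in one top side and to an interval in one bottom side. Let $\Gamma_U$ be the directed graph with a vertex for each rectangle and an edge for each segment, directed upwards. Covering $U$ by the rectangles and by disjoint thin neighbourhoods of the segments shows that $H_*(U)=H_*(\Gamma_U)$. The coefficient of a cycle $c$ on the edge $\sigma$ is $c\cdot\sigma$. If $\lambda_v$ is any horizontal line of $R_v$, then $c\cdot\lambda_v$ is the sum of the coefficients on the edges leaving $v$. If $U\subseteq U'$ are banded, $c\in H_1(U)$ and $\lambda'$ is a leaf of $U'$, then
\begin{equation}\label{add}
c\cdot\lambda'=\sum_{\lambda\subseteq\lambda'}c\cdot\lambda,
\end{equation}
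where $\lambda$ runs over leaves of $U$ and only finitely many terms are non-zero.

\begin{lemma}\label{B:exhaust}
Every compact subset of an admissible surface $S$ lies in a relatively compact, open, banded subset.
\end{lemma}

\begin{proof}
We first show that the horizontal intervals in a compact set have bounded length. If not, the set contains a complete leaf, and hence a compact minimal set $M$ for the horizontal flow. For small $|s|$, vertical translation $\psi_s$ is defined on $M$ and commutes with that flow. The leaves in $M$ are recurrent and are not circles, so $\psi_s(M)$ meets $M$ for arbitrarily small $s\ne0$. For such $s$, minimality gives $\psi_s(M)=M$. As $M$ is closed, it contains a vertical interval about each of its points. So $M$ is open as well as compact, which is impossible.

Now let $U$ be the interior of a finite union of closed rectangles, chosen to contain the given compact set. Its boundary is a finite graph with horizontal and vertical edges, and its leaves have bounded length. Take as segments the finitely many leaves of $U$ which end at a vertex of this graph. Any other leaf has both ends inside vertical edges, so nearby leaves are parallel to it and of the same length. Each component of the complement of the segments is therefore a rectangle. Its left side is one of the finitely many arcs into which the ends of the segments cut the vertical edges.
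\end{proof}

\begin{prop}\label{B:pullback}
If $U$ is banded, $C^*(U)$ is the algebra of all families
\[
\big((f_v),(f_\sigma)\big)\in\bigoplus_vC\big([0,h_v],\K(L^2(0,w_v))\big)\oplus\bigoplus_\sigma\K(L^2(\sigma))
\]
such that $f_v(0)$ is the direct sum of the $f_\sigma$ over the segments on the bottom side of $R_v$, extended by zero, and $f_v(h_v)$ is the corresponding sum for the top side. The sum over $\sigma$ is the $c_0$-sum.
\end{prop}

\begin{proof}
For $f\in C_c(\F_U)$, put $f_\sigma=\rho_\sigma(f)$, and let $f_v(y)$ be the image of $f$ in the representation on the line of $R_v$ at height $y$. Only finitely many $f_\sigma$ are non-zero. As $y\to h_v$, the kernel of $f_v(y)$ at $(x,x')$ converges to that of $f_\sigma$ if $x$ and $x'$ lie in the same segment $\sigma$. Otherwise the interval between them leaves every compact subset of $U$, and the kernel is eventually zero. Dominated convergence gives continuity of $f_v$ and the boundary condition at $h_v$; the bottom side is similar. The map is isometric by the definition of the reduced norm. Its range contains every $C_0((0,h_v),\K)$ and maps onto $\bigoplus_\sigma\K$, so it is the whole algebra described.
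\end{proof}

\begin{thm}\label{B:K}
If $S$ is admissible, there are isomorphisms
\[
K_0(C^*(S))\cong H_1(S),\qquad K_1(C^*(S))\cong H_0(S),
\]
natural for inclusions of open sets. The first is an isomorphism of ordered groups. If $S$ is banded, the class corresponding to $c$ has rank $c\cdot\lambda$ in each $\rho_\lambda$, and it is positive if and only if all these numbers are non-negative.
\end{thm}

\begin{proof}
Let $U$ be banded. Proposition \ref{B:pullback} gives an extension
\[
0\to\bigoplus_vC_0(0,h_v)\otimes\K\to C^*(U)\to\bigoplus_\sigma\K\to0.
\]
The ideal has $K_0=0$, and its $K_1$ is free on the Bott classes of the rectangles. The quotient has $K_1=0$, and its $K_0$ is free on the segments. Up to sign, the exponential map sends a segment to the rectangle above it minus the rectangle below it. This is the boundary map of $\Gamma_U$, which gives both isomorphisms. The ranks are as stated on the segments, and hence also on the rectangles by the boundary conditions.

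Projections have non-negative ranks, and closed transversals have non-negative intersection numbers. Conversely, a cycle in $\Gamma_U$ with non-negative coefficients is a sum of simple directed cycles, each of which is represented by a closed transversal. Each is also represented by a projection. To see this, choose a unit vector in $L^2(\sigma)$ for every edge $\sigma$ of the cycle. In every rectangle visited, join the vector on the bottom side to the one on the top side by a path of unit vectors, and take the corresponding rank one projections.

Suppose $U\subseteq U'$ are both banded. On $C^*(U)$, the representation $\rho_{\lambda'}$ is the direct sum of the $\rho_\lambda$ with $\lambda\subseteq\lambda'$ and a zero representation, and it takes values in the compact operators. So ranks satisfy \eqref{add}, which proves naturality for $K_0$. For $K_1$, note that the Bott class of a rectangle is the image of the Bott class of any rectangle inside it. The general case follows from Lemma \ref{B:exhaust} by taking inductive limits.
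\end{proof}

\section{$C^*$-algebras}
\label{Cstar}

We now show that a dense leaf forces $C^*(S)$ to be built from circle algebras. Until Theorem \ref{C:AT}, $S$ is admissible and has a dense leaf, and $U$ is a relatively compact, open, banded subset.

The dense leaf crosses each $R_v$; choose one crossing $\lambda_v$, at height $y_v$. A bounded piece of the leaf contains all the $\lambda_v$ and is the middle line of an embedded rectangle. So there is an interval $J=(-2\eta,2\eta)$ such that the strips $\lambda_v\times J\subseteq R_v$ are parts of a single rectangle. Let $B\supseteq C_0(J)$ be the reduced $C^*$-algebra of the \'etale equivalence relation which the leaves of $S$ induce on $J$, and let $\Hi=\bigoplus_vL^2(\lambda_v)$. The restriction of $\F_S$ to the union of the strips is the product of this relation with the full relation on $\bigcup_v\lambda_v$. Hence $B\otimes\K(\Hi)\subseteq C^*(S)$. An element $f$ of $C^*(U)$ multiplies this subalgebra, on either side, as the function
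\[
F_f(t)=\bigoplus_vf_v(y_v+t),\qquad t\in J.
\]

\begin{lemma}\label{C:proj}
There is a projection $p\in B$ with $pg=g$ for all $g\in C_0(-\eta,\eta)$.
\end{lemma}

\begin{proof}
The dense leaf gives equivalent points $a\in(-2\eta,-\eta)$ and $b\in(\eta,2\eta)$. Choose $\delta>0$ so that $a+t$ and $b+t$ stay in these intervals and are equivalent for $|t|<2\delta$. Let $\chi:J\to[0,1]$ be continuous, equal to $1$ on $[a+\delta,b-\delta]$ and to $0$ off $[a-\delta,b+\delta]$, with $\chi(a+t)+\chi(b+t)=1$ for $|t|\le\delta$. Put $p(y,y)=\chi(y)$ and
\[
p(a+t,b+t)=p(b+t,a+t)=\sqrt{\chi(a+t)\chi(b+t)},\qquad|t|\le\delta,
\]
and let $p$ vanish elsewhere. This is continuous and compactly supported, and each of its $2\times2$ blocks is a rank one projection.
\end{proof}

Thus $B_0=\C p+C_0(-\eta,\eta)$ is isomorphic to $C(\T)$, where $\T$ is $[-\eta,\eta]$ with its ends identified. Let $C$ be the subalgebra of $C^*(U)$ consisting of those $f$ for which every $f_v$ is constant on $[0,y_v-\eta]$ and on $[y_v+\eta,h_v]$.

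\begin{prop}\label{C:circle}
There are orthogonal $C^*$-subalgebras $D_0,D_1$ of $C^*(S)$ with $C\subseteq D_0\oplus D_1$, where $D_0$ is an AF-algebra and $D_1\cong C(\T,\K(\Hi))$. The $D_1$-component of $f\in C$ is a loop whose value at $t$ is unitarily equivalent to $F_f(t)$.
\end{prop}

\begin{proof}
For $f\in C$, the function $F_f$ equals $\alpha(f)=\bigoplus_vf_v(0)$ for $t\le-\eta$, and $\beta(f)=\bigoplus_vf_v(h_v)$ for $t\ge\eta$. Every segment occurs on exactly one bottom side and exactly one top side. So each of $\alpha(f)$ and $\beta(f)$ is the direct sum of all the $f_\sigma$ and a zero operator. The zero operators act on the $L^2$-spaces of two sets of equal Lebesgue measure, and these spaces are both zero or both infinite dimensional. Hence $\beta=u\alpha(\cdot)u^*$ for some unitary $u$ on $\Hi$.

Choose a norm-continuous path of unitaries $u_t$, $t\in J$, equal to $1$ for $t\le-\eta$ and to $u$ for $t\ge\eta$. It defines a unitary multiplier $W$ of $B\otimes\K(\Hi)$, and
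\[
W^*F_fW=1\otimes\alpha(f)+G_f,\qquad G_f\in C_0(-\eta,\eta)\otimes\K(\Hi).
\]
This commutes with $p\otimes1$. Therefore
\[
\psi_1(f)=W\big(p\otimes\alpha(f)+G_f\big)W^*
\]
defines a $*$-homomorphism from $C$ to $D_1=W(B_0\otimes\K(\Hi))W^*$, and $\psi_1(f)$ is the loop $t\mapsto u_t^*F_f(t)u_t$. Moreover $fd=\psi_1(f)d$ and $df=d\psi_1(f)$ for all $d\in D_1$. It follows that $\psi_0(f)=f-\psi_1(f)$ is a $*$-homomorphism whose range $D_0$ is orthogonal to $D_1$. If all the $f_\sigma$ vanish, then $\alpha(f)=0$ and $f=F_f=\psi_1(f)$. So $\psi_0$ factors through $\bigoplus_\sigma\K$, and $D_0$ is AF.
\end{proof}

We need two results of Elliott \cite{El}; see also \cite[Section 3.2]{Ro}. First, a separable $C^*$-algebra is A$\T$ if every finite subset can be approximated by elements of a subalgebra which is a finite direct sum of matrix algebras over $\C$ and $C(\T)$. Second, two A$\T$-algebras of real rank zero are isomorphic if and only if some graded isomorphism of their $K$-groups preserves the \emph{graded dimension range}. For an algebra $A$, this is the set of pairs $([q],[u])$ with $q$ a projection in $A$ and $u$ a unitary in $qAq$.

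\begin{thm}\label{C:AT}
For a connected translation surface $S$, the following are equivalent.
\begin{enumerate}
\item Some leaf is dense.
\item $C^*(S)$ is an A$\T$-algebra of real rank zero.
\item $C^*(S)$ has real rank zero.
\end{enumerate}
\end{thm}

\begin{proof}
A leaf which is a circle lies in a cylinder of such leaves. Then no leaf is dense, and $C^*(S)$ has the projectionless ideal $C_0(0,1)\otimes\K$, so all three statements fail. If $S$ is compact and has no such leaf, it is a torus with an irrational foliation, and all three hold \cite{EE}. So we assume $S$ is admissible.

Suppose (1) holds, and take a finite subset of $C^*(S)$ and $\epsilon>0$. We may assume that the subset lies in $C^*(U)$, with $U$ as in Lemma \ref{B:exhaust}. By cutting the rectangles along horizontal lines, we arrange that for each of its elements $f$, every $f_v$ varies by at most $\epsilon$. Now choose $y_v$ and $\eta$ as above. Compose $f_v$ with a continuous self-map of $[0,h_v]$ sending $[0,y_v-\eta]$ to $0$ and $[y_v+\eta,h_v]$ to $h_v$. This changes $f$ by at most $\epsilon$ and places it in $C$. By Proposition \ref{C:circle} and Elliott's criterion, $C^*(S)$ is A$\T$.

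Suppose also that the modified element $f$ is self-adjoint. Its $D_0$-component can be approximated by self-adjoint elements of finite spectrum. Every value of the loop $\psi_1(f)$ is within $\epsilon$ of a unitary conjugate of $\alpha(f)$. Approximate this loop within $\epsilon$ by a self-adjoint $g\in C(\T,M_N)$ with $N$ distinct eigenvalues at every point. This is possible because Hermitian matrices with a repeated eigenvalue have codimension three. By the min-max principle, the positive and negative parts of each eigenvalue function of $g$ vary by at most $4\epsilon$. The spectral projections of $g$ are continuous, so replacing the eigenvalue functions by constants gives an element of finite spectrum within $8\epsilon$ of $g$. Thus the real rank is zero, and (2) holds.

It remains to show that (3) implies (1). If no leaf is dense, Baire's theorem gives disjoint, non-empty, open sets $O_1,O_2$ which are unions of leaves. Let $I$ be the ideal $C^*(O_1\cup O_2)$. By Theorem \ref{B:K}, the map $K_1(I)\to K_1(C^*(S))\cong\Z$ is not injective. So the exponential map on $K_0(C^*(S)/I)$ is non-zero. But in real rank zero, the $K_0$-group of a quotient is generated by projections and these lift \cite{BP}, so that map vanishes.
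\end{proof}

\begin{thm}\label{C:class}
Let $S,S'$ be non-compact translation surfaces, each with a dense leaf. Then $C^*(S)\cong C^*(S')$ if and only if $H_1(S)\cong H_1(S')$ as ordered groups.
\end{thm}

\begin{proof}
Both surfaces are connected and admissible, so necessity follows from Theorem \ref{B:K}. For sufficiency, it is enough to show that the graded dimension range of $A=C^*(S)$ is
\begin{equation}\label{graded}
\{(0,0)\}\cup\{(x,y)\in K_0(A)\oplus\Z : x\ge0,\ x\neq0\}.
\end{equation}
The algebra $A$ is stable \cite{HS}, and it has stable rank one since it is A$\T$. So every non-zero positive class is that of a non-zero projection $q\in A$, and only the zero projection has class $0$. The ideal $I$ generated by $q$ meets $C^*(U)$ non-trivially for some banded $U$. By Proposition \ref{B:pullback}, it then contains $C^*(R)$ for some rectangle $R$. The Bott class of $R$ generates $K_1(A)$, so the map $K_1(qAq)\cong K_1(I)\to K_1(A)$ is onto. By stable rank one, every class in $K_1(qAq)$ comes from a unitary of $qAq$.
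\end{proof}

\section{The surface of a diagram}
\label{surface}

The aim of this section is to construct $S_\B$ assuming only strong simplicity. The charts are those of \cite[Section 6]{PT}; what changes is the set of paths that must be discarded.

A bi-infinite ordered Bratteli diagram has finite non-empty sets $V_n,E_n$ for $n\in\Z$, surjections $s:E_n\to V_{n-1}$ and $r:E_n\to V_n$, a linear order $\le_s$ on each fibre of $s$, and a linear order $\le_r$ on each fibre of $r$. It has \emph{finite rank} if $\#V_n$ is bounded. We assume throughout that it is \emph{strongly simple}: for every $m$ there are $l<m<n$ such that each vertex of $V_l$ is joined to each vertex of $V_m$, and each vertex of $V_m$ to each vertex of $V_n$, by at least two paths. We fix a state, that is, positive functions on the vertices with
\[
\nu_r(v)=\sum_{r(e)=v}\nu_r(s(e)),\qquad\nu_s(v)=\sum_{s(e)=v}\nu_s(r(e)).
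\]

Let $X$ be the space of bi-infinite paths, and let $X_v^-$ and $X_v^+$ be the spaces of one-sided paths ending and starting at $v$. A path is \emph{extremal} if its edges are all maximal, or all minimal, for one of the two orders. If $x\in X$ has a last edge which is not $s$-maximal, then $\Delta_s(x)$ is obtained by replacing this edge by its successor and the later edges by $s$-minimal ones. Together with its inverse, this defines an involution $\Delta_s$ of a set $\partial_sX$. The involution $\Delta_r$ of $\partial_rX$ is defined in the same way, using $\le_r$ and reading to the left.

We use the following facts from \cite[Lemmas 4.3, 4.9 and 4.10]{PT}, which need only strong simplicity. There are continuous, order-preserving surjections
\[
\varphi_r^v:X_v^-\to[0,\nu_r(v)],\qquad\varphi_s^v:X_v^+\to[0,\nu_s(v)]
\]
which identify precisely the successor pairs and take the measures given by the state to Lebesgue measure. They change by a constant when an edge is attached at $v$. On each right tail class, ordered by $\le_r$, the maps $\varphi_r^v$ combine to give a map onto $\R$ or a closed half-line. In the second case the endpoint comes from an $r$-extremal path.

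For a finite path $p$, or a vertex, these maps give a surjection $\varphi_p$ from the cylinder $X^-_{s(p)}pX^+_{r(p)}$ onto the rectangle $\bar R_p=[0,\nu_r(s(p))]\times[0,\nu_s(r(p))]$. We call the outer factors the left and right parts of a path in the cylinder. A path is sent to a vertical side exactly when its left part is $r$-extremal, and to a horizontal side exactly when its right part is $s$-extremal.

\begin{defn}
Consider the equivalence relation on $X$ generated by $\Delta_r$ and $\Delta_s$. A class is \emph{regular} if it contains no extremal path, and $\Delta_r\Delta_s=\Delta_s\Delta_r$ on its intersection with $\partial_rX\cap\partial_sX$. Let $Y$ be the union of the regular classes, and let $\pi:Y\to S_\B$ be the quotient map.
\end{defn}

Both composites are defined in this situation, since $\Delta_s$ preserves left tails and $\Delta_r$ preserves right tails. A regular class has one, two or four elements. Under the standing assumptions of \cite{PT}, no extremal path lies in $\partial_rX\cup\partial_sX$, so $Y$ and $S_\B$ are the spaces defined there.

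We say that a right tail class is a \emph{top class} if its paths are eventually $s$-maximal, and a \emph{bottom class} if they are eventually $s$-minimal. There are countably many of these, and by strong simplicity no class is both.

\begin{thm}\label{S:surface}
The set $Y$ is open, $\pi$ is proper, and $S_\B$ is a translation surface. Each leaf is the image of a maximal $\le_r$-interval in $Y$, and one of the following holds.
\begin{enumerate}
\item There is one such interval. It is a whole tail class, neither top nor bottom, less its endpoint if it has one.
\item There are two such intervals, one in a top class and one in a bottom class, interchanged by $\Delta_s$.
\end{enumerate}
No leaf is a circle. Leaves of infinite length exist, and they are dense.
\end{thm}

\begin{proof}
Take a regular class. For large $k$, the words $y_{(-k,k]}$, with $y$ in the class, are distinct, and $\Delta_r$ and $\Delta_s$ act on them as successor or predecessor. Words related by $\Delta_r$ have the same range, and those related by $\Delta_s$ have the same source. So the one, two or four rectangles $\bar R_p$ fit together into a rectangle $N$. Let $V$ be the set of paths in the corresponding cylinders which map to the interior of $N$. It is an open set containing the class.

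A path in $V$ whose left or right part is extremal lies on a common side of two rectangles. So its middle word has a successor or predecessor in the relevant order, and the path is not extremal. The relevant involution moves it to the path on the other side. In all other cases, the involutions change only an outer part and preserve $\varphi_p$. They commute on the original class by hypothesis. They commute elsewhere because one of them changes only an outer part which the other leaves alone. Thus $V\subseteq Y$, and the fibres of the map from $V$ to the interior of $N$ are regular classes.

The map from the union of the cylinders onto $N$ is a continuous surjection of compact spaces, so we obtain a chart, over which $\pi$ is proper. As $k$ grows, $V$ shrinks to the original class, so $S_\B$ is Hausdorff. There are countably many charts. The transition maps are continuous and are translations on each of finitely many rectangles, so they are locally translations.

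The charts show that a maximal $\le_r$-interval in $Y$, with its $\Delta_r$-pairs identified, maps isometrically onto a leaf. They also show that a second interval has the same image exactly when the first lies in $\partial_sX$. In a tail class which is neither top nor bottom, every path except the endpoint is regular. This gives the two alternatives, and there are leaves of the first kind because $X_v^+$ is uncountable. Finally, an interval of infinite length contains a whole set $X_w^-x_{(n,\infty)}$, with $w\in V_n$, for every $n$. By simplicity, such a set meets any given cylinder once $n$ is large.
\end{proof}

Leaves of the second kind will be called \emph{cut leaves}, and leaves of finite length \emph{saddle connections}. Every saddle connection is a cut leaf, and the foliation is minimal if and only if there are none.

\begin{prop}\label{S:band}
Let $S_n\subseteq S_\B$ be the set of points with no representative $x$ for which $x_{(-\infty,n]}$ is $r$-extremal. These sets are open and increase to $S_\B$. Each is banded, with a rectangle $R_v$ of width $\nu_r(v)$ and height $\nu_s(v)$ for each $v\in V_n$, and with segments contained in cut leaves. In particular, $S_\B$ is connected and admissible.
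\end{prop}

\begin{proof}
The complement of $S_n$ is closed because $\pi$ is proper. The sets increase to $S_\B$ because $Y$ contains no extremal path. Let $R_v$ be the image of the paths which $\varphi_v$ sends to the interior of $\bar R_v$. Its horizontal lines end on the vertical sides, which have been removed, so they are leaves of $S_n$. Any other point of $S_n$ is represented by a path $x$ whose right part at level $n$ is $s$-maximal, and by $\Delta_s(x)$, whose right part is $s$-minimal. In a small chart about this point, everything off the horizontal line through it lies in the rectangles. The leaves of $S_n$ through such points are disjoint open intervals in the top sides; they are the segments.

The dense leaf makes $S_\B$ connected. If $S_\B$ were compact it would equal some $S_n$, all of whose leaves have finite length.
\end{proof}

\section{$K$-theory}
\label{K}

We now compare $C^*(S_\B)$ with the algebra $A_\B$ of right tail equivalence. The latter is the closure of the increasing union of the algebras
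\[
A_n=\bigoplus_{v\in V_n}C\big(X_v^+,\K(L^2(X_v^-))\big).
\]
It is a simple AF-algebra, and $K_0(A_\B)$ is the inductive limit of the groups $\Z V_n$ under $v\mapsto\sum_{s(e)=v}r(e)$. Here $v$ is the class of a constant rank one projection over $X_v^+$; see \cite[Proposition 8.6 and Theorem 10.1]{PT}.

Identify $L^2(X_v^-)$ with $L^2(0,\nu_r(v))$ by means of $\varphi_r^v$. In the notation of Proposition \ref{B:pullback}, the formula $f\mapsto(f_v\circ\varphi_s^v)_v$ embeds $C^*(S_n)$ in $A_n$. On kernels, this is composition with $\pi\times\pi$ followed by extension by zero. So these embeddings are compatible and give an embedding
\[
j:C^*(S_\B)\to A_\B,
\]
which is that of \cite{PT} under the assumptions made there. By Theorem \ref{B:K}, for $c\in H_1(S_n)$ we have
\begin{equation}\label{jstar}
j_*(c)=\sum_{v\in V_n}(c\cdot\lambda_v)\,v.
\end{equation}

\begin{defn}
Let $\Lambda_\B$ be the bipartite graph whose vertices are the top and bottom classes and whose edges are the cut leaves, each joining the two classes in which it is represented.
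\end{defn}

\begin{thm}\label{K:main}
Let $\B$ be any strongly simple bi-infinite ordered Bratteli diagram with a state.
\begin{enumerate}
\item $C^*(S_\B)$ is a stable A$\T$-algebra of real rank zero with $K_0\cong H_1(S_\B)$ and $K_1\cong\Z$. Among such foliation algebras, it is determined up to isomorphism by its ordered $K_0$-group.
\item There is an exact sequence
\[
0\to H_1(\Lambda_\B)\to K_0(C^*(S_\B))\xrightarrow{\,j_*\,}K_0(A_\B)\to\widetilde H_0(\Lambda_\B)\to0.
\]
\item A non-zero class $c$ is positive if and only if $j_*(c)$ is positive and non-zero, and $c\cdot\ell\ge0$ for every saddle connection $\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
The first part follows from sections \ref{band}, \ref{Cstar} and \ref{surface}.

For the second, split each vertex $v$ of $\Gamma_{S_n}$ into a bottom vertex $v^-$ and a top vertex $v^+$, joined by a new edge which we also call $v$. Denote the result by $\widetilde\Gamma_n$, and let $\Lambda_n$ be the subgraph obtained by deleting the new edges. A cycle $c$ has coefficient $c\cdot\lambda_v$ on the edge $v$, and the sequence of the pair is
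\[
0\to H_1(\Lambda_n)\to H_1(S_n)\to\Z V_n\to H_0(\Lambda_n)\to H_0(S_n)\to0.
\]

We define a map of pairs $(\widetilde\Gamma_n,\Lambda_n)\to(\widetilde\Gamma_{n+1},\Lambda_{n+1})$. Let $e_1<_s\dots<_se_k$ be the edges with source $v$; they cut $R_v$ into horizontal strips. Send $v^-$ to $r(e_1)^-$ and $v^+$ to $r(e_k)^+$, and send each segment to the segment of $S_{n+1}$ containing it. Send the edge $v$ to the path through $r(e_1),\dots,r(e_k)$ along the segments which separate these strips. By \eqref{add}, this induces the map on $H_1$ given by $S_n\subseteq S_{n+1}$. On $\Z V_n$ it induces the connecting map of the dimension group.

In the inductive limit, the vertices $v^+$ give the top classes, the vertices $v^-$ give the bottom classes, and the segments give the cut leaves. So the limit of the $\Lambda_n$ is $\Lambda_\B$. Passing to the limit in the exact sequences, and using \eqref{jstar} and $H_0(S_\B)=\Z$, proves the second part.

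For the third, a non-zero positive class is a non-zero cycle with non-negative coefficients in some $\Gamma_{S_n}$, so the conditions are necessary. Conversely, suppose they hold. Choose $n$ so that $c$ comes from $H_1(S_n)$ and the numbers $c\cdot\lambda_v$, $v\in V_n$, are non-negative and not all zero. Only finitely many leaves $\sigma$ of $S_n$ have $c\cdot\sigma<0$. By \eqref{add}, a leaf of $S_m$, $m\ge n$, which contains none of these has non-negative intersection with $c$.

Let $\sigma$ be one of them. The leaves $\sigma_m$ of $S_m$ containing it increase to a leaf $\ell$ of $S_\B$. If $\ell$ is dense, it crosses every $R_v$ infinitely often, so $c\cdot\sigma_m\to+\infty$ by \eqref{add}. Otherwise $\ell$ is a saddle connection, and $c\cdot\sigma_m=c\cdot\ell\ge0$ for large $m$. Hence, for large $m$, all intersection numbers of $c$ with leaves of $S_m$ are non-negative. So $c$ is positive by Theorem \ref{B:K}.
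\end{proof}

Under the standing assumptions of \cite{PT}, $H_1(\Lambda_\B)$ is an extension of the group $\ker\theta$ of that paper by its group $\ker\iota$. The second part then amounts to Theorems 10.4 and 10.9 there, taken together.

\begin{cor}
The map $j_*$ is an order isomorphism if and only if $\Lambda_\B$ is a tree and there is no saddle connection.
\end{cor}

\begin{proof}
Only the necessity of the last condition needs an argument. Let $\ell$ be a saddle connection. Using a dense leaf, we find a closed transversal $\gamma$ which misses $\ell$ and another, $\gamma'$, which crosses it. As $K_0(A_\B)$ is simple, $j_*(N\gamma-\gamma')$ is positive for large $N$. But $(N\gamma-\gamma')\cdot\ell<0$.
\end{proof}

\begin{cor}\label{K:finite}
If $\B$ has finite rank and its foliation is minimal, then $S_\B$ has finite topological type.
\end{cor}

\begin{proof}
Finite rank bounds the number of vertices of $\Lambda_\B$ and the rank of $K_0(A_\B)$. Each tail class contains at most two unbounded maximal intervals of $Y$, so $\Lambda_\B$ is finite. Hence $H_1(S_\B)$ has finite rank. The first homology group of a non-compact surface is free, so it is finitely generated.
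\end{proof}

\section{The range of the invariant}
\label{range}

Freeness is the obvious restriction on $H_1(S)$. We now show that, for minimal foliations of infinite type, it is the only one. We start with a slit torus and glue pieces of one bank of the slit to pieces of the other, measuring heights in the group to be realized.

Let $G$ be a countable simple dimension group which is free abelian of infinite rank. We write $g>0$ for non-zero positive elements. We use the following standard facts \cite{EHS,Go}. The group $G$ is an inductive limit of groups $\Z^d$ with the usual order, and every $g>0$ is an order unit. Given $N$ and finitely many $a_i>0$, there is $\delta>0$ with $N\delta<a_i$ for all $i$. An element is $>0$ if and only if it is strictly positive on every state. Finally, the image of $G$ is uniformly dense in the continuous affine functions on the state space. We fix one state $\tau$.

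Let $P$ be a finitely generated direct summand of $G$. An element $x$ is \emph{primitive modulo $P$} if some homomorphism $G\to\Z$ vanishes on $P$ and takes $x$ to $1$. Then $P\oplus\Z x$ is a direct summand. As $G$ is free, every finitely generated subgroup has finite index in a direct summand.

\begin{lemma}\label{R:prim}
For any such $P$, any $x\in G$ and any $a>0$, there is $y$ with $0<y<a$ such that $x+y$ is primitive modulo $P$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $2\delta<a$, and a finitely generated direct summand $P'$ containing $P$ and $x+\delta$. Let $\|\cdot\|$ be the seminorm on $G\otimes\R$ given by the states normalized at $\delta$. It suffices to find $z$, primitive modulo $P'$, with $\|z\|<1$, for then $y=\delta+z$ works.

The torus $(P'\otimes\R)/P'$ is compact. So there is $N$ such that, among any $N$ vectors of $P'\otimes\R$, two have their difference within $1/2$ of $P'$. By Riesz decomposition, the elements of norm at most $1/(4N)$ generate $G$. Choose $N$ of them, $x_1,\dots,x_N$, which are linearly independent modulo $P'$. Let $P''$ be the direct summand containing $P'+\sum_k\Z x_k$ with finite index. By Hermite's normal form, $P''/P'$ has a basis represented by elements
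\[
b_i=p_i+\sum_kt_{ik}x_k,\qquad p_i\in P'\otimes\R,\quad0\le t_{ik}\le1.
\]
Choose $i\ne l$ and $p\in P'$ with $\|p_i-p_l-p\|\le1/2$. Then $z=b_i-b_l-p$ is primitive modulo $P'$, and $\|z\|\le3/4$.
\end{proof}

\subsection{Stages and moves}
We consider connected banded surfaces with finitely many segments, which cover all but finitely many points of each horizontal side. Each rectangle carries a label $h_v>0$ in $G$. Its real height is $\tau(h_v)$, but from now on we call $h_v$ itself the height. The \emph{period} of a cycle is
\[
\per(c)=\sum_v(c\cdot\lambda_v)h_v\in G.
\]
An end of a segment is \emph{free} if it is at a corner of the rectangle below and also at a corner of the rectangle above. The two vertical sides then continue one another.

\begin{defn}
Such a surface $U$ is a \emph{stage} if
\begin{enumerate}
\item[(a)] $\per$ maps $H_1(U)$ isomorphically onto a direct summand $P$ of $G$,
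\item[(b)] every segment has a free end.
\end{enumerate}
\end{defn}

For the first stage, use Lemma \ref{R:prim} to choose $h_1,h_2,h_3>0$ so that $h_1+h_2$ and $h_2+h_3$ form a basis of a direct summand. Let $M$ be the quotient of $\R^2$ by the lattice generated by $(1,\tau(h_1+h_2))$ and $(\sqrt2,-\tau(h_2+h_3))$. Its vertical flow is minimal. Let $U_0$ be $M$ with a closed vertical slit of length $\tau(h_1+h_2+h_3)$ removed. From each tip of the slit, draw horizontal segments in both directions until they meet the slit. These four segments cut $U_0$ into three rectangles, of heights $h_1,h_2,h_3$, and their ends away from the tips are free. The graph consists of two cycles, with periods $h_1+h_2$ and $h_2+h_3$. So $U_0$ is a stage.

There are two moves from one stage to another. The first is to \emph{cut} a rectangle along a horizontal line, writing its height as a sum of two elements $>0$. The new segment has both ends free.

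For the second, take rectangles $R_1,\dots,R_k$, each joined to the next one above it by a segment whose right end is free. Their right sides form an open arc $I$, of height $|I|=h_1+\dots+h_k$. (All right sides lie along one bank of the slit, so they never close up into a circle.) We call $I$ a \emph{source} if the two segments arriving at its endpoints have free left ends. Let $R$ be another rectangle, of height $h>|I|$, and let $0<y<h-|I|$. Cut $R$ at the heights $y+h_1+\dots+h_i$, $0\le i\le k$, and glue $I$ to the corresponding arc in the left side of $R$. We call this \emph{bridging} $I$ into $R$.

After bridging, each $R_i$ is prolonged by a piece of $R$, and two pieces of $R$ are left over. The segments inside $I$ are prolonged and keep their free right ends. Those at the endpoints of $I$ keep their free left ends, and the cuts at $y$ and $y+|I|$ have free right ends. No other segment is affected, so (b) holds.

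Bridging adds one generator to $H_1$. Take a path in $U$ from the bottom of $R_1$ to the bottom of $R$, and let $x$ be the signed sum of the heights of the rectangles it crosses. Continuing up by $y$ and back across the bridge gives the new generator, with period $x+y$. We always choose $y$ so that $x+y$ is primitive modulo $P$, as Lemma \ref{R:prim} allows. Then (a) holds. We also allow the mirror image of this move.

Bridges can be iterated. Let $Q_1,\dots,Q_m$ be distinct rectangles, all higher than the source $I$ and none contributing to it. Bridge $I$ into $Q_1$. The leaves through $I$ now end on an arc in the interior of the right side of $Q_1$. Enlarge this arc by cutting a thin strip from each leftover piece. The result is a source, still lower than $Q_2,\dots,Q_m$, and we bridge it into $Q_2$, and so on. We call this \emph{threading} $I$ through $Q_1,\dots,Q_m$. The leaves through $I$ then cross every $Q_i$ once, and no leaf crosses any $Q_i$ twice.

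Finally, integer \emph{weights} $c_v$ on the rectangles are carried along by the moves. Both pieces of a cut rectangle inherit its weight, and weights add when rectangles are joined. The sum $\sum_vc_vh_v$ is unchanged, and weights which are all non-negative remain so. The numbers $c\cdot\lambda_v$ of a cycle behave in this way.

\begin{lemma}\label{R:tasks}
Starting from any stage obtained from $U_0$, each of the following can be achieved by finitely many moves.
\begin{enumerate}
\item A given $g\in G$ becomes a period.
\item A given segment is lengthened by at least $1$.
\item Given weights with $\sum_vc_vh_v>0$ all become non-negative.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, suppose $g\notin P$, and let $P'=P\oplus\Z e$ be a direct summand containing $g$. Since $P$ contains an order unit, we may take $e>0$. Choose two rectangles $R,R'$, of heights $h,h'$, and $N$ with $e<Nh$ and $e<Nh'$. By density, there is $t\in G$ with $Nt<e<(N+1)t$. By Lemma \ref{R:prim}, we may also assume that $t$ is primitive modulo $P'$. Put $t'=e-Nt$. Then $0<t'<t<h,h'$, and $P\oplus\Z t\oplus\Z t'$ is a direct summand containing $g$.

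Choose $\delta>0$ with $\delta<t<h-2\delta$. Cut $R$ into pieces of heights $\delta,\delta,h-2\delta$, from the bottom up, and bridge the right side of the middle piece into the upper one with $y=t-\delta$. Here $x=\delta$, so the new period is $t$. In the same way, we obtain $t'$ from $R'$.

For the second part, we may assume by symmetry that the right end of the segment is free. Cut a strip $Q$ from the middle of some rectangle. Then cut thin strips adjacent to the segment from the rectangles above and below it. Their right sides form a source, which we bridge into $Q$. Every rectangle has width at least $1$, so this suffices.

For the third part, cut a strip from the middle of a rectangle of positive weight and call it the \emph{reserve}. Its height $b$ is chosen so small that $\sum c_vh_v\ge0$ when the sum is taken over the other rectangles. Lift their heights to a group $\Z^d$, in an inductive system for $G$, in which these heights and this sum are all non-negative. This gives elements $a_w>0$ and integers $M_{wv}\ge0$ with
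\[
h_v=\sum_wM_{wv}a_w,\qquad\sum_vM_{wv}c_v\ge0\quad\text{for every }w.
\]
Cut the rectangles accordingly. The pieces fall into groups, those in group $w$ having the common height $a_w$ and non-negative total weight. Let $n$ be the number of pieces and $C$ the sum of the absolute values of their weights. Choose $\delta>0$ with $2\delta<a_w$ for all $w$ and $C(2n+2)\delta<b$.

In each group, cut strips of height $\delta$ from the top and bottom of the first piece, and thread the right side of the middle part through the other pieces. This produces a rectangle of height $a_w-2\delta$ with non-negative weight, and leaves a total height $2\delta$ unused in each piece. So the rectangles of negative weight now have weights at least $-C$ and total height at most $2n\delta$. The two segments bounding the reserve still have both ends free.

We next cover the right sides of the negative rectangles by sources. Consider the segment arriving at a right corner of such a rectangle. If its left end is free, the arc may stop there. If not, its right end is free by (b), and the rectangle on its other side is not the reserve. We continue the arc along the whole right side of that rectangle if it is negative, and along a thin strip cut from it otherwise. This gives finitely many disjoint sources, of total height at most $(2n+1)\delta$.

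For each source, cut $C$ pieces from the reserve, slightly higher than the source; there is room by the choice of $\delta$. Thread each source through its pieces. The remaining sources stay sources while this is done. Every negative rectangle gains at least $C$, and no weight decreases.
\end{proof}

\subsection{The diagram}

\begin{prop}\label{R:real}
There is a strongly simple bi-infinite ordered Bratteli diagram $\B$ with a state such that the foliation of $S_\B$ is minimal and $H_1(S_\B)\cong G$ as ordered groups.
\end{prop}

\begin{proof}
Enumerate $G$ as $g_1,g_2,\dots$, and apply Lemma \ref{R:tasks} in rounds. In round $k$ we do three things.
\begin{enumerate}
\item[(i)] Make $g_k$ the period of a cycle $c$ and, if $g_k>0$, make the weights $c\cdot\lambda_v$ non-negative.
\item[(ii)] Lengthen every segment then present.
\item[(iii)] Cut every rectangle in two, and force every later rectangle to pass through each of the pieces.
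\end{enumerate}
To achieve (iii) for a piece $R$, give it a large positive weight and give every other rectangle weight $-1$. Let $U_0\subseteq U_1\subseteq\cdots$ be the successive stages, and let $S$ be their union. Then $\per:H_1(S)\to G$ is an isomorphism.

We obtain negative levels from the torus $M$. Let $o$ be a tip of the slit. Inside the closure of a segment of $U_0$ ending at $o$, take closed proper subintervals $L_1\supseteq L_2\supseteq\cdots$ with endpoint $o$ which shrink to $o$. Let $W_0$ be the slit. For $k\ge1$, let $W_k$ be the union of those closed vertical intervals, running from $L_k$ to their next return to $L_k$, which meet $W_{k-1}$ or an endpoint of $L_k$. There are finitely many of them, and $W_k\supseteq W_{k-1}$. The set $U_{-k}=M\setminus W_k$ is banded, its segments being the components of $L_k\setminus W_k$.

As $n\in\Z$ increases, the union of the vertical sides of the rectangles of $U_n$ decreases, and the union of the horizontal sides increases. So if $R_v$ and $R_w$ belong to $U_{n-1}$ and $U_n$ respectively, each component of $R_v\cap R_w$ is a horizontal strip of $R_v$ and a vertical strip of $R_w$. Let $V_n$ be the set of rectangles of $U_n$ and $E_n$ the set of these components. Order them from bottom to top in $R_v$ and from left to right in $R_w$. This defines $\B$, and the real widths and heights form a state. Strong simplicity to the right follows from (iii). To the left, it follows from minimality of the vertical flow on $M$, because the return times to $L_k$ tend uniformly to infinity.

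We claim that $S=S_\B$. Finite paths correspond to components of intersections of rectangles, and these have the same dimensions and relative positions as the $\bar R_p$ of section \ref{surface}. Let $\xi\in S$. Each of the four quadrants at $\xi$ lies, near $\xi$, in one edge at each level, and so determines a path. At all sufficiently high levels, $\xi$ is on no vertical side. At all sufficiently low levels it is on no horizontal side, since $o$ is not a point of $S$. So none of the four paths is extremal.

Two quadrants separated by the vertical line through $\xi$ lie in the same rectangle at all high levels, and $\xi$ has the same coordinates there for both. Their paths are therefore interchanged by $\Delta_r$ if $\xi$ is on a vertical side at some level; otherwise they are equal and not in $\partial_rX$. The same holds for the horizontal line and $\Delta_s$. Thus the paths form a regular class, and its small charts are rectangular neighbourhoods of $\xi$. A path determines at most one point $\xi$. This identifies $S$ with an open subset of $S_\B$, in such a way that $U_n\subseteq S_n$ and the two have the same rectangles.

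For $n\ge0$, the set $S_n\setminus U_n$ is finite, because the segments of $U_n$ cover all but finitely many points of the horizontal sides. Suppose it contains a point. A small loop around that point lies in $U_n$ and has period zero. But it crosses the segment arriving at the point from the left exactly once, since $S_n$ has no circular leaf. This contradicts (a), and the claim follows.

Every cut leaf contains a segment of some stage, so it has infinite length by (ii). Hence the foliation is minimal. A positive class has non-negative weights at some stage, so its period is non-negative. Conversely, suppose $\per(c)>0$. By (i), the weights of $c$ are eventually non-negative, and they are not all zero. By \eqref{jstar} and Theorem \ref{K:main}, $c$ is positive.
\end{proof}

\begin{thm}\label{R:main}
For a $C^*$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item $A\cong C^*(S)$ for a translation surface $S$ of infinite topological type with minimal horizontal foliation.
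\item $A\cong C^*(S_\B)$ for a strongly simple bi-infinite ordered Bratteli diagram whose surface has these two properties.
\item $A$ is a simple, stable A$\T$-algebra of real rank zero, $K_1(A)\cong\Z$, and $K_0(A)$ is free abelian of infinite rank.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (1). If (1) holds, then $A$ is simple \cite{FS} and stable \cite{HS}, and $H_1(S)$ is free of infinite rank. The rest of (3) follows from Theorems \ref{B:K} and \ref{C:AT}.

If (3) holds, then $K_0(A)$ is a simple dimension group, and the graded dimension range of $A$ is \eqref{graded} because every non-zero projection is full. Apply Proposition \ref{R:real} to $G=K_0(A)$. The resulting surface has infinite type, and its algebra has the same graded dimension range as $A$. Elliott's theorem gives (2).
\end{proof}

By Corollary \ref{K:finite}, none of the diagrams in (2) has finite rank.

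\section{Chamanara's surface}
\label{Cha}

We finish with an example in which the saddle connections matter. Each level has one vertex $v_n$ and two edges, with $0<1$ in both orders, and $\nu_r(v_n)=2^n$, $\nu_s(v_n)=2^{-n}$. It is shown in \cite[Section 11]{PT} that $K_0(A_\B)=\Z[1/2]$ and that $K_0(C^*(S_\B))$ is free of infinite rank. We can now add the order.

There is one top class and one bottom class. The singular paths listed in \cite{PT} divide them into cut leaves $\ell_k$, $k\in\Z$, where $\ell_k$ is represented by the paths whose last $0$ is in position $k$. All of these are saddle connections. The surface $S_n$ has a single rectangle, and its segments are the $\ell_k$ with $k\le n$. So the numbers $c_k=c\cdot\ell_k$, $k\le n$, identify $H_1(S_n)$ with $\bigoplus_{k\le n}\Z$, ordered coordinatewise. The leaf $\ell_{n+1}$ is the middle line of the rectangle, so $c_{n+1}=\sum_{k\le n}c_k$. Therefore
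\[
K_0(C^*(S_\B))\cong\Big\{(c_k)\in\Z^{\Z} : c_k=0\text{ for }k\ll0,\ \ c_{n+1}=\sum_{k\le n}c_k\text{ for }n\gg0\Big\},
\]
with the coordinatewise order, and
\[
j_*(c)=\lim_{n\to\infty}2^{-n}\sum_{k\le n}c_k.
\]
In particular, many classes with positive image in $\Z[1/2]$ are not positive. The foliation algebra is the stable A$\T$-algebra of real rank zero with this ordered $K_0$-group, $K_1=\Z$ and graded dimension range \eqref{graded}.

\end{document}
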